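\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qst}[thm]{Question}
\newtheorem*{thmA}{Theorem \ref{Tquad}}
\newtheorem*{thmB}{Theorem \ref{Tgap}}
\newtheorem*{thmC}{Theorem \ref{Tall}}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\m}{\mathfrak m}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\indeg}{indeg}

\title[Regularity from Logarithmically Many Syzygy Degrees]{A Polynomial Bound on the Regularity of an Ideal in Terms of Logarithmically Many Syzygy Degrees}
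\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 13D02; Secondary: 13D07, 13D45}
\keywords{regularity, maximal shifts, Betti numbers, resolution}

\begin{document}

\begin{abstract}
Let $I$ be a homogeneous ideal of $S=K[x_1,\ldots,x_n]$, and let $t_i$ be the largest degree of a minimal $i$th syzygy of $S/I$. McCullough bounded $\reg(S/I)$ by a polynomial of degree $\lceil n/2\rceil$ in half of the numbers $t_i$. We give a quadratic bound, with absolute constants, in $O(\log n)$ of them, and we show that $o(\log n)$ of them never give a bound of fixed degree. More generally, for every set of indices we determine the logarithm of the best possible degree up to a factor of $5$. The main step is that a single number $t_a$ controls every later point at which the sequence $(t_i)$ stops increasing.
\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a field, let $I$ be a nonzero proper homogeneous ideal of $S=K[x_1,\ldots,x_n]$, and let $t_i$ be the top degree of $\Tor_i^S(S/I,K)$. A bound on $\reg(S/I)$ in terms of $t_1$ alone has to be doubly exponential in $n$. McCullough \cite[Theorem 4.7]{M1} proved that, with $h=\lceil n/2\rceil$,
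\begin{equation}\label{McC}
\reg(S/I)\le\sum_{i=1}^h t_i+\frac{\prod_{i=1}^h t_i}{(h-1)!}.
\end{equation}
This bound uses $h$ of the $t_i$ and has degree $h$. Both numbers can be cut down at once.

\begin{thmA}
Let $A=\{1,3,6,11,18,29,\ldots\}$, where $a$ is followed by $\lfloor 3a/2\rfloor+2$. If $t_a\le T$ for all $a\in A$ with $a\le n$, then
\[\reg(S/I)<(T+1)^2.\]
\end{thmA}

At most $1+\log_{3/2}n$ indices occur. For $n=100$, a bound of degree $50$ in fifty of the $t_i$ is replaced by a quadratic bound in eight of them.

One would like to know what an arbitrary set of indices can achieve. For this we need to cross a gap of any length, using only the two values at its ends. Write $x_+=\max\{x,0\}$.

\begin{thmB}
Let $1\le a<j<b\le n+1$ with $j\le\pd(S/I)$, and set $g=b-a$. Then
\[t_j-j\le\max\Big\{t_b-b,\ (8g^2t_a)^{(1+1/a)^{(g-3)_+}}\Big\}.\]
\end{thmB}

Nothing is assumed about $t_1,\ldots,t_{a-1}$. Taking $a=h$ and $b=n+1$ lowers the exponent $h$ of \eqref{McC} to less than $e=2.718\ldots$, and shows that $t_h$ alone controls the second half of the resolution.

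Now let $A=\{1=a_0<a_1<\cdots<a_{s-1}\}\subseteq\{1,\ldots,n\}$, and put $a_s=n+1$. (Principal ideals show that the index $1$ is needed.) Let $\gamma(A)$ be the infimum of all $\gamma$ for which $\reg(S/I)/(\max_{a\in A}t_a)^\gamma$ is bounded as $I$ varies in $S$. Measure the gaps of $A$ by
\[\delta(A)=\max_{0\le i<s}\frac{(a_{i+1}-a_i-3)_+}{a_i}.\]

\begin{thmC}
For every field $K$, every $n$ and every $A$,
\[\max\{1+\delta(A),\,e^{\delta(A)/5}\}\le\gamma(A)\le e^{\delta(A)}.\]
\end{thmC}

It follows that a linear bound needs exactly $\lceil n/3\rceil$ of the $t_i$, and a bound of any fixed degree greater than $1$ needs $\Theta(\log n)$ of them. For fixed $s$, the best degree available from $s$ of them is $\exp(\Theta(n^{1/s}))$. We do not determine the exact value of $\gamma(A)$ in general.

Section 2 fixes notation and describes earlier work, and Section 3 reviews the tools we use. The upper bounds are proved in Section 4. Section 5 constructs the examples that give the lower bounds and ends with a question.

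\section{Background and Terminology}

Write $R=S/I$, let $\m=(x_1,\ldots,x_n)$, and let $F_\bullet$ be the minimal graded free resolution of $R$. For a finitely generated graded module $M$, the \textsf{maximal shift} $t_i(M)$ is the top degree of $\Tor_i^S(M,K)$, with $t_i(M)=-\infty$ for $i>\pd(M)$. Thus $\reg(M)=\max_i\{t_i(M)-i\}$. We abbreviate $t_i(R)$ to $t_i$; note that $t_i\ge i$ for $i\le\pd(R)$. The least degree of a nonzero element of $M$ is $\indeg M$, and $\indeg 0=\infty$. Field extensions preserve Betti numbers, so in Sections 3 and 4 we assume that $K$ is infinite.

Set $p=\pd(R)$ and $c=\codim(I)$. Eisenbud, Huneke and Ulrich \cite[Corollary 4.1]{EHU} proved $t_n\le t_i+t_{n-i}$ when $\dim R\le1$. For arbitrary ideals, Herzog and Srinivasan \cite{HS} proved $t_p\le t_{p-1}+t_1$, and McCullough \cite{M2} proved
\[\reg(R)\le\max_{0\le i\le p-c}\{t_i+(p-i)t_1\}-p.\]
Caviglia and De Stefani \cite[Theorem C]{CD} extended \eqref{McC} to an arbitrary fraction of the resolution. They showed that if $I$ has $\mu\ge2$ generators and $t_i-i\le\rho$ for $i\le\lceil n/r\rceil$, then
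\[\reg(I)\le(\rho+1)^{2^{r\mu^{2^\rho}-2}}.\]
This is independent of $n$, but it is not polynomial in $\rho$. Yang \cite{Y} bounded the regularity of $\m$-primary ideals whose resolutions are linear for several steps. The regularity bounds in \cite{M1,M2,CD,Y} all use an initial segment of the resolution.

On the side of examples, doubly exponential growth goes back to Mayr and Meyer \cite{MM}. Ullery \cite{U} constructed ideals whose large regularity first appears late in the resolution. We use her construction in Section 5.

Call an index $m\le p$ a \textsf{peak} if $t_m\ge t_{m+1}$. Part (2) of the next lemma is the argument of \cite[Proposition 2.2]{M2}.

\begin{lem}\label{Lpeak}
\begin{enumerate}
\item If $j\le p$ and $j<b$, then either $t_j-j\le t_b-b$, or $t_j-j\le t_m-m$ for some peak $m$ with $j\le m<b$.
\item If $m$ is a peak and $Q\ne0$ is a graded quotient ring of $S$, then $\Ext^m_S(R,Q)$ is nonzero in degree $-t_m$.
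\end{enumerate}
\end{lem}

\begin{proof}
(1) The index $p$ is a peak, so there is a least peak $m\ge j$. The sequence $t_i-i$ is nondecreasing for $j\le i\le m$. The two alternatives correspond to $m\ge b$ and $m<b$.

(2) Take the basis element of $\Hom(F_m,Q)$ dual to a generator of degree $t_m$. Its coboundary lies in $\m\Hom(F_{m+1},Q)$, which is zero in degree $-t_m$. So it is a cocycle. It is not a coboundary, since it lies outside $\m\Hom(F_m,Q)$.
\end{proof}

\section{Review of Pure Diagrams and Linear Sections}

For integers $\mathbf d=(0=d_0<d_1<\cdots<d_s)$, the \textsf{pure diagram} $\pi(\mathbf d)$ has positive entries exactly in the positions $(i,d_i)$. We normalize its entry in position $(0,0)$ to be $1$. Its entry in position $(s,d_s)$ is then
\begin{equation}\label{HK}
\prod_{i=1}^{s-1}\frac{d_i}{d_s-d_i}.
\end{equation}

\begin{thm}[\cite{ES}, \cite{BS}]\label{TBS}
The table of graded Betti numbers of $R$ is a convex combination of pure diagrams.
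\end{thm}

Longer gaps require linear sections. By a \textsf{flag} we mean a chain of polynomial rings $Q_n=S$, $Q_{q-1}=Q_q/(\ell_q)$ for $2\le q\le n$, where $\ell_q\in Q_q$ is a nonzero linear form whose annihilator in $Q_q/IQ_q$ has finite length. General linear forms have this property. Given a flag, set
\[E_q=\Ext^q_S(R,Q_q).\]

\begin{lem}\label{Lflag}
\begin{enumerate}
\item $E_q$ is the graded $K$-dual of $H^0_\m(Q_q/IQ_q)(-q)$. In particular, it has finite length and lives in degrees at most $-q$.
\item Up to a shift, $0:_{E_q}\ell_q$ is a quotient of $E_{q-1}$.
\item If $q\le m\le n$, then $\indeg\Ext^q_S(R,Q_m)\ge\indeg E_q$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the sequences $0\to Q_q(-1)\to Q_q\to Q_{q-1}\to0$. By descending induction on $q$, they show that $\Tor_i^S(R,Q_q)$ has finite length for $i>0$. So in the spectral sequence
\[\Ext^k_{Q_q}(\Tor_i^S(R,Q_q),Q_q)\Longrightarrow\Ext_S^{k+i}(R,Q_q),\]
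the terms with $i>0$ vanish unless $k=q$. Hence $E_q\cong\Ext^q_{Q_q}(Q_q/IQ_q,Q_q)$, and local duality gives (1).

The long exact sequence of $\Ext_S(R,-)$ gives (2). It also embeds the quotient of $\Ext^q_S(R,Q_m)$ by $\ell_m$ into $\Ext^q_S(R,Q_{m-1})$. A nonzero element of least degree survives in this quotient, and (3) follows by iteration.
\end{proof}

\section{Main Results}

The first result uses McCullough's method from \cite{M1}. What we add is that the method applies at every peak, and that it needs only one earlier shift.

\begin{thm}\label{Tquad}
Let $A=\{1,3,6,11,18,29,\ldots\}$, where $a$ is followed by $\lfloor 3a/2\rfloor+2$. If $t_a\le T$ for all $a\in A$ with $a\le n$, then
\[\reg(S/I)<(T+1)^2.\]
\end{thm}

\begin{proof}
By Lemma \ref{Lpeak}(1), it suffices to bound $t=t_m$ for a peak $m$ strictly between consecutive elements $a<b$ of $A$. Then $m-a-1\le a/2$. We may assume $t>T$.

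Every pure diagram that occurs in Theorem \ref{TBS} satisfies $d_i\le t_i$. If it has $d_m=t$, it must end in column $m$, because $t_{m+1}\le t$. The Betti number in position $(m,t)$ is at least $1$, so one such diagram has last entry at least $1$. In \eqref{HK}, the factors with $i\le a$ are at most $T/(t-T)$, since $d_i\le d_a\le T$. The other factors are at most $t$. Thus $(t-T)^a\le T^at^{a/2}$. This says $(t-T)^2\le T^2t$, so $t<T^2+2T$.
\end{proof}

Formula \eqref{HK} gives no bound once $m>2a$, so we now change methods. The next lemma says that a class of very negative degree cannot be killed by a long regular sequence of low degree. Related arguments in \cite{EHU,HS,M2} use the annihilator of the module. We use the annihilator of a single class, which can be much larger.

\begin{lem}\label{Llift}
Fix a flag, let $a<m\le n$ with $a\le p$, and put $Q=Q_m$. Let $\tau\ge t_a$ be such that $\indeg\Ext^q_S(R,Q)\ge-\tau$ for $a<q<m$. Suppose that a nonzero homogeneous $w\in E_m$ is killed by a $Q$-regular sequence $f_1,\ldots,f_{m-a}$ of forms of degree $u$. Then
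\[-\deg w\le\tau+(m-a)u.\]
\end{lem}

\begin{proof}
Put $B_i=Q/(f_1,\ldots,f_i)$ and $X^q_i=\Ext^q_S(R,B_i)$. There are exact sequences
\begin{equation}\label{LES}
X^q_{i-1}\longrightarrow X^q_i\xrightarrow{\ \partial\ }X^{q+1}_{i-1}(-u)\xrightarrow{\ f_i\ }X^{q+1}_{i-1}.
\end{equation}
Each $X^a_i$ is a subquotient of $\Hom(F_a,B_i)$, so it vanishes in degrees below $-\tau$. By induction on $i$, the same is true of $X^q_i$ for $a\le q<m-i$. Consequently, for $1\le i\le m-a$, the map $\partial$ is injective on $X^{m-i}_i$ in degrees below $-\tau$.

Suppose $\deg w+(m-a)u<-\tau$. Starting from $w_0=w$, we construct nonzero classes $w_i\in X_i^{m-i}$ of degree $\deg w+iu$ that are killed by $f_l$ for all $l>i$. Since $f_iw_{i-1}=0$, there is a $w_i$ with $\partial w_i=w_{i-1}$. For $i<l\le m-a$, the class $f_lw_i$ has degree below $-\tau$ and is killed by $\partial$, so it is zero. At the last step we obtain a nonzero element of $X^a_{m-a}$ of degree below $-\tau$, a contradiction.
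\end{proof}

We find such regular sequences by counting. For a graded module $X$ of finite length and a form $\varphi$, put
\[\lambda_\varphi(X)=\dim_K(0:_X\varphi)=\dim_K(X/\varphi X).\]
The two descriptions show that $\lambda_\varphi$ is invariant under duality and cannot increase on passing to a subquotient. If $\ell$ is linear, then $X$ is a direct sum of $\lambda_\ell(X)$ graded cyclic $K[\ell]$-modules, so each graded piece of $X$ has dimension at most $\lambda_\ell(X)$.

Part (1) below is a form of the length recursion behind the doubly exponential regularity bounds; compare \cite{CS}. Part (2) saves one factor of $t_a$, which is what makes our exponent exact for short gaps.

\begin{lem}\label{Lcount}
Fix a flag, let $1\le a<m\le n$ with $a\le p$, and put $T=t_a$. Suppose that $\indeg E_q\ge-\tau_q$, with $\tau_q>0$, for $a<q<m$. Put $\Pi=\tau_{a+1}\cdots\tau_{m-1}$.
\begin{enumerate}
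\item Each graded piece of $E_m$ has dimension at most $\binom Ta\Pi$.
\item If $\varphi\in Q_m$ has degree $k\ge1$ and nonzero image in $Q_a$, then each graded piece of $0:_{E_m}\varphi$ has dimension at most $k\binom{T-1}{a-1}\Pi$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), take $\varphi=0$ in what follows. Let $a<q\le m$. By Lemma \ref{Lflag}(2), each graded piece of $0:_{E_q}\varphi$ has dimension at most
\[\lambda_{\ell_q}(0:_{E_q}\varphi)=\lambda_\varphi(0:_{E_q}\ell_q)\le\lambda_\varphi(E_{q-1}).\]
For $q<m$, the module $E_q$ occupies at most $\tau_q$ degrees, so $\lambda_\varphi(E_q)\le\tau_q\lambda_\varphi(E_{q-1})$. The graded pieces of $0:_{E_m}\varphi$ therefore have dimension at most $\Pi\lambda_\varphi(E_a)$.

Since $\indeg E_a\ge-T$, the module $H^0_\m(Q_a/IQ_a)$ vanishes above degree $T-a$. It is therefore a subquotient of $Y=Q_a/\m^{T-a+1}Q_a$, and $\lambda_\varphi(E_a)\le\lambda_\varphi(Y)$. In case (1), $\lambda_\varphi(Y)=\binom Ta$. In case (2), $0:_Y\varphi$ lies in the top $k$ degrees of $Y$, each of which has dimension at most $\binom{T-1}{a-1}$.
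\end{proof}

\begin{prop}\label{Pmain}
Let $1\le a\le p$ and $T=t_a$. Define $\tau_a=T$, $\tau_{a+1}=2T$, and for $m\ge a+2$,
\[y_m=(T^{a-1}\tau_{a+1}\cdots\tau_{m-1})^{1/a},\qquad \tau_m=\tau_{m-1}+4(m-a+1)y_m.\]
Then $\indeg E_m\ge-\tau_m$ for every flag and all $a\le m\le n$.
\end{prop}

\begin{proof}
We use induction on $m$, for all flags at once. The case $m=a$ is clear. Let $m>a$, let $w\in E_m$ be nonzero of degree $-t$, and let $J\subset Q=Q_m$ be its annihilator. By induction and Lemma \ref{Lflag}(3), Lemma \ref{Llift} applies with $\tau=\tau_{m-1}$. With $\Pi=\tau_{a+1}\cdots\tau_{m-1}$, Lemma \ref{Lcount}(1) gives
\begin{equation}\label{HF}
\dim_K(Q/J)_u\le\binom Ta\Pi\qquad\text{for all }u.
\end{equation}

Suppose $m=a+1$, so that $\Pi=1$. The forms of degree $u=T-a+1$ in $Q$ span a space of dimension $\binom{T+1}a>\binom Ta$. Hence $J_u\ne0$, and Lemma \ref{Llift} gives $t\le T+u\le2T$.

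Now suppose $m\ge a+2$, and put $u=\lceil3y_m\rceil$. Since $y_m\ge T\ge1$ and $3^a\ge a(a+1)$, we have
\begin{equation}\label{ubig}
T\le u\le4y_m\qquad\text{and}\qquad\frac{u^a}{(a+1)!}\ge\frac{T^{a-1}\Pi}{(a-1)!}.
\end{equation}
Together with \eqref{HF}, this gives
\begin{equation}\label{small}
\dim_K(Q/J)_u\le\frac{T^a\Pi}{a!}\le\frac{u^{a+1}}{(a+1)!}<\binom{u+a+1}{a+1}.
\end{equation}
So $Q/(J_u)$ does not contain $a+2$ algebraically independent linear forms. By Noether normalization it has dimension at most $a+1$. Choose a subring $P\subseteq Q$, generated by $a+2$ independent linear forms, over which $Q/(J_u)$ is finite. By \eqref{small}, the space $V=J\cap P_u$ is nonzero. Let $\varphi\in P$ be the greatest common divisor of its elements, and let $k=\deg\varphi\le u$.

We claim that $\varphi w\ne0$. Otherwise $k\ge1$ and $V=\varphi P_{u-k}$. Comparing the last $k$ terms of an increasing sequence with its average, and then using \eqref{ubig}, we find
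\begin{align*}
\dim_KP_uw&=\sum_{i=u-k+1}^u\binom{i+a}a\ge\frac k{u+1}\binom{u+a+1}{a+1}\\
&>\frac{ku^a}{(a+1)!}\ge k\binom{T-1}{a-1}\Pi.
\end{align*}
But $P_uw$ lies in a single graded piece of $0:_{E_m}\varphi$. Replace $\ell_m,\ldots,\ell_2$ by general linear forms, so that $\varphi$ has nonzero image in $Q_a$. This does not change $E_m$, and the induction hypothesis holds for the new flag. We have contradicted Lemma \ref{Lcount}(2), which proves the claim.

The nonzero class $\varphi w$ is killed by $\mathfrak a=(J_u)+(\varphi^{-1}V)Q$, so $\mathfrak a$ is a proper ideal. The elements of $\varphi^{-1}V$ have no common factor, so they generate an ideal of height at least $2$ in $P$. Hence $\dim Q/\mathfrak a\le a$. As $\mathfrak a$ is generated in degrees at most $u$, it contains a regular sequence of $m-a$ forms of degree $u$. Lemma \ref{Llift}, applied to $\varphi w$, gives $t-k\le\tau_{m-1}+(m-a)u$. Therefore $t\le\tau_{m-1}+(m-a+1)u\le\tau_m$.
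\end{proof}

\begin{thm}\label{Tgap}
Let $1\le a<j<b\le n+1$ with $j\le\pd(S/I)$, and set $g=b-a$. Then
\[t_j-j\le\max\Big\{t_b-b,\ (8g^2t_a)^{(1+1/a)^{(g-3)_+}}\Big\}.\]
\end{thm}

\begin{proof}
By Lemma \ref{Lpeak}(2) and Proposition \ref{Pmain}, every peak $m>a$ satisfies $t_m\le\tau_m$. By Lemma \ref{Lpeak}(1), it suffices to bound $\tau_{b-1}$. If $g=2$, then $\tau_{b-1}=2t_a$.

Let $g\ge3$ and $\kappa=4g^2$. The $y_m$ are nondecreasing and at least $t_a$. So for $a+2\le m<b$,
\[\tau_m\le2t_a+4g(g-2)y_m\le\kappa y_m,\qquad
\kappa y_{m+1}=\kappa y_m\tau_m^{1/a}\le(\kappa y_m)^{1+1/a}.\]
Since $\kappa y_{a+2}=2^{1/a}\kappa t_a\le8g^2t_a$, we conclude that $\tau_{b-1}\le(8g^2t_a)^{(1+1/a)^{g-3}}$.
\end{proof}

\begin{rmk}\label{Rtwo}
Since $(1+1/a)^a<e$, applying the theorem between consecutive powers of $2$ gives
\[\reg(S/I)\le\big(8n^2\max\{t_1,t_2,t_4,t_8,\ldots\}\big)^e.\]
\end{rmk}

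\section{Examples and Questions}

In this section $K$ is arbitrary, and implied constants may depend on the number of variables. We first construct modules, and then turn them into ideals by the following construction of Ullery \cite[Section 2]{U}.

\begin{lem}\label{LU}
Let $M\ne0$ be a graded module over $K[z_1,\ldots,z_r]$ with $\indeg M\ge0$ and with at most $\binom{d+c-1}{c-1}$ generators, where $c,d\ge1$. Then there is a homogeneous ideal $I$ of $S'=K[z_1,\ldots,z_r,v_1,\ldots,v_c]$ such that, for all $i\ge1$,
\[t_i(S'/I)\le d+i+\max_{l\le i}t_l(M)\qquad\text{and}\qquad\reg(S'/I)\ge t_i(M)-i.\]
\end{lem}

\begin{proof}
Let $G\to M$ be a minimal free cover, with kernel $U$, and let $\mathfrak v=(v_1,\ldots,v_c)$. The $K[z]$-module $\mathfrak v^d/\mathfrak v^{d+1}$ is free on the monomials of degree $d$ in the $v_i$. Embed $G(-d)$ in it by sending basis elements to distinct such monomials, multiplied by suitable powers of $z_1$. Let $I\subseteq\mathfrak v^d$ be the preimage of $U(-d)$. We have an exact sequence
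\[0\to\mathfrak v^{d+1}\to I\to U(-d)\to0.\]
The ideal $\mathfrak v^{d+1}$ has a linear resolution. So in degrees above $d+i$, the module $\Tor_i^{S'}(S'/I,K)$ agrees with
\[\Tor_{i-1}^{S'}(U,K)(-d)=\bigoplus_{l=1}^i\Tor_l^{K[z]}(M,K)(-d-i+l)^{\binom c{i-l}}.\]
Both inequalities follow; the second is trivial when $t_i(M)\le i$.
\end{proof}

The first example is Ullery's family \cite[Section 3]{U} with an additional change of variables, which raises the exponent by one.

\begin{eg}\label{Epure}
Fix $a\ge1$ and $b\ge a+4$, and put $c=b-a-2$. Given $d$, let $k$ be the largest integer with $\binom{k+a}a\le\binom{d+c-1}{c-1}$. Then $k$ grows like $d^{(c-1)/a}$.

Take the graded dual of $K[z_0,\ldots,z_a]/(z_0,\ldots,z_a)^{k+1}$, shifted to start in degree $0$. It has $\binom{k+a}a$ generators and a pure resolution with shifts $0,1,\ldots,a,k+a+1$. The flat substitution $z_i\mapsto z_i^d$ multiplies these shifts by $d$. Lemma \ref{LU} now gives ideals in $b-1$ variables with
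\[t_1,\ldots,t_a=O(d)\qquad\text{and}\qquad\reg=\Omega\big(d^{\,1+(b-a-3)/a}\big).\]
\end{eg}

For long gaps we need faster growth. As in the construction of pure resolutions in \cite{ES}, we take the cohomology of a Koszul complex of line bundles, each having only one nonzero cohomology group. Here the line bundles live on a product of elliptic curves, and the growth comes from Sylvester's greedy expansion into unit fractions.

We use the Riemann--Roch, vanishing and index theorems for abelian varieties \cite[Section 16]{Mu}. A line bundle $\mathcal N$ on an abelian variety of dimension $L$ has $\chi(\mathcal N)=c_1(\mathcal N)^L/L!$. If this is nonzero, then $H^i(\mathcal N)\ne0$ for exactly one $i$. That $i$ is the number of positive roots of the polynomial $x\mapsto\chi(\mathcal N\otimes\mathcal A^x)$, where $\mathcal A$ is any ample line bundle.

\begin{prop}\label{Pell}
Fix $a,L\ge1$. For every even $D\ge2a+2$ there is a nonnegatively graded module $M$ over a polynomial ring in $L(a+1)$ variables, with $O(D^a)$ generators, such that
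\[t_i(M)\le aL\quad\text{for }i\le a,\qquad t_{a+1}(M)\ge\tfrac12D^{2^{L-1}}.\]
\end{prop}

\begin{proof}
Let $C$ be an elliptic curve over $K$ with origin $o$. On $C^L$, let $\theta_1,\ldots,\theta_L$ be the pullbacks of $o$ under the projections, and let $\theta$ be its pullback under the sum map. Each of these $L+1$ divisors has square zero numerically, and any $L$ distinct ones have intersection number $1$. For $\mathbf j\in\N^L$, put $m_l=2j_l+1$ and $\mathcal N_{\mathbf j}=\cO(\sum_lm_l\theta_l-D\theta)$. Then
\[\chi(\mathcal N_{\mathbf j})=\prod_lm_l-D\sum_l\prod_{l'\ne l}m_{l'}=\Big(\prod_lm_l\Big)\Big(1-D\sum_l\frac1{m_l}\Big).\]
This integer is odd, and hence nonzero. Twisting by $x\sum_l\theta_l$ replaces each $m_l$ by $m_l+x$. The resulting polynomial has no positive root if $\sum_l1/m_l<1/D$, and exactly one, a simple root, otherwise. So $\mathcal N_{\mathbf j}$ has only $H^0$ in the first case and only $H^1$ in the second.

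Let $X=(C^L)^a$ and $\mathcal L_{\mathbf j}=\mathcal N_{\mathbf j}^{\boxtimes a}$. By the K\"unneth formula, $H^q(\mathcal L_{\mathbf j})=0$ for $q\ne0,a$, and
\begin{equation}\label{unit}
H^0(\mathcal L_{\mathbf j})\ne0\iff\sum_l\frac1{2j_l+1}<\frac1D.
\end{equation}
Define $\pi_l\colon X\to C^a\to(\PP^1)^a\to\PP^a$ as follows. The first map takes the $l$th coordinates, the second is given by $|2o|$ on each factor, and the third multiplies binary linear forms. Put $\mathcal H_l=\pi_l^*\cO(1)$, and let $V_l$ be a copy of $H^0(\PP^a,\cO(1))$. Then $V_l$ generates $\mathcal H_l$, and $\mathcal L_{\mathbf j}=\mathcal L_{\mathbf 0}\otimes\bigotimes_l\mathcal H_l^{j_l}$. Thus
\[\Gamma=\bigoplus_{\mathbf j\in\N^L}H^0(\mathcal L_{\mathbf j})\qquad\text{and}\qquad M=\bigoplus_{\mathbf j\in\N^L}H^a(\mathcal L_{\mathbf j})\]
are multigraded modules over $\Sym(V_1\oplus\cdots\oplus V_L)$. We also grade them by total degree.

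Let $\mathcal K_{\mathbf j}$ be the tensor product of $\mathcal L_{\mathbf j}$ with the $L$ truncated Koszul complexes $\big(\bigwedge^iV_l\otimes\mathcal H_l^{-i}\big)_{0\le i\le j_l}$. Applying $H^0$ or $H^a$ termwise gives the degree $\mathbf j$ part of the Koszul complex of $\Gamma$ or of $M$. Suppose some $j_l\ge a+1$. Then the $l$th factor is an exact complex of vector bundles, so $\mathcal K_{\mathbf j}$ is exact. Its hypercohomology spectral sequence has only the rows $0$ and $a$, and therefore
\begin{equation}\label{shift}
\Tor_i(M,K)_{\mathbf j}\cong\Tor_{i-a-1}(\Gamma,K)_{\mathbf j}\qquad\text{for all }i.
\end{equation}
So for $i\le a$, the module $\Tor_i(M,K)$ lives in multidegrees $\mathbf j\in[0,a]^L$, and $t_i(M)\le aL$. In these multidegrees $\dim_KM_{\mathbf j}\le|\chi(\mathcal N_{\mathbf j})|^a=O(D^a)$, which bounds the number of generators.

Finally, set $D_1=D$ and $D_{l+1}=D_l(D_l+1)$, and take $j_l=D_l/2$. Then
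\[\sum_{l=1}^L\frac1{2j_l+1}=\sum_{l=1}^L\Big(\frac1{D_l}-\frac1{D_{l+1}}\Big)=\frac1D-\frac1{D_{L+1}}.\]
Lowering any $j_l$ by one increases this sum by $2/(D_l^2-1)>1/D_{L+1}$. By \eqref{unit}, $\Gamma$ is nonzero in multidegree $\mathbf j$ and zero in each multidegree immediately below it. Hence $\Tor_0(\Gamma,K)_{\mathbf j}\ne0$. Since $j_1\ge a+1$, \eqref{shift} gives $t_{a+1}(M)\ge j_L\ge\frac12D^{2^{L-1}}$.
\end{proof}

\begin{eg}\label{Eell}
Apply Lemma \ref{LU} to this module with $c=a+1$ and with $d$ a sufficiently large constant multiple of $D$. We obtain ideals in $(L+1)(a+1)$ variables with
\[t_1,\ldots,t_a=O(d)\qquad\text{and}\qquad\reg=\Omega\big(d^{\,2^{L-1}}\big).\]
\end{eg}

We can now prove the estimate for $\gamma(A)$ stated in the introduction.

\begin{thm}\label{Tall}
For every field $K$, every $n$ and every $A$,
\[\max\{1+\delta(A),\,e^{\delta(A)/5}\}\le\gamma(A)\le e^{\delta(A)}.\]
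\end{thm}

\begin{proof}
Write $\delta=\delta(A)$. Theorem \ref{Tgap}, applied to each gap, and the inequality $1+1/a\le e^{1/a}$ give
\begin{equation}\label{upper}
\reg(S/I)\le\big(8n^2\max_{a\in A}t_a\big)^{e^\delta}.
\end{equation}
Principal ideals show that $\gamma(A)\ge1$, so assume $\delta>0$. Choose consecutive terms $a=a_i$ and $b=a_{i+1}$ with $b-a-3=a\delta$. An ideal extended to $S$ from at most $b-1$ variables has $t_l=-\infty$ for $l\ge b$. Among the indices in $A$, only those up to $a$ then contribute. Example \ref{Epure} therefore gives $\gamma(A)\ge1+\delta$. If $\delta\le10$, then $1+\delta\ge e^{\delta/5}$ by convexity, and we are done.

If $\delta>10$, put $L=\lfloor(b-1)/(a+1)\rfloor-1$. Since $(b-1)/(a+1)\ge1+\delta/2$, we have $L>\delta/2-1$. Example \ref{Eell} gives $\gamma(A)\ge2^{L-1}>2^{\delta/2-2}\ge e^{\delta/5}$.
\end{proof}

\begin{cor}\label{Cnumber}
\begin{enumerate}
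\item The regularity is linearly bounded in terms of $\max_{a\in A}t_a$ if and only if $a_{i+1}-a_i\le3$ for all $i$. The least size of such a set $A$ is $\lceil n/3\rceil$.
\item For fixed $\gamma>1$, the least size of a set $A$ with $\gamma(A)\le\gamma$ is $\Theta(\log n)$.
\item For fixed $s$, the least value of $\log\gamma(A)$ over sets with at most $s$ elements is $\Theta(n^{1/s})$.
\end{enumerate}
\end{cor}

\begin{proof}
By \eqref{upper} and the lower bound, a linear bound holds exactly when $\delta(A)=0$. The gaps sum to $n$, which gives (1).

In general $a_{i+1}\le(4+\delta(A))a_i$, so $n+1\le(4+\delta(A))^{|A|}$. Together with $\delta(A)\le5\log\gamma(A)$, this gives the lower estimates in (2) and (3). For the upper estimates, let $\lambda>1$ and define $a_{i+1}=\lceil\lambda a_i\rceil$ until $n$ is exceeded. This set has $\delta(A)\le\lambda-1$ and at most $\lceil\log_\lambda(n+1)\rceil$ elements. Take $\lambda=1+\log\gamma$ for (2) and $\lambda=(n+1)^{1/s}$ for (3).
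\end{proof}

\begin{rmk}
The lower bounds persist among ideals with $\pd(S/I)=n$. Replace an ideal $I$ from Lemma \ref{LU}, extended to $S$, by $I\cap\m^{d+2}$. The quotient $I/(I\cap\m^{d+2})$ is nonzero and lives in degrees at most $d+1$. So the new quotient ring has depth zero, while $\Tor_i$ is unchanged in degrees above $d+1+i$.
\end{rmk}

We return to the set $A=\{1,\ldots,h\}$ of \eqref{McC}. For $n\ge4$, Theorems \ref{Tgap} and \ref{Tall} give
\[\frac{n-2}h\le\gamma(A)\le\Big(1+\frac1h\Big)^{n-h-2}<e.\]
So the optimal exponents for $n=4,5,6,7$ are $1,1,\frac43,\frac54$, and there is no linear bound for $n\ge6$. As $n$ grows, the two estimates tend to $2$ and $e$. We have not been able to close this gap.

\begin{qst}
Does $\gamma(\{1,\ldots,\lceil n/2\rceil\})$ converge as $n\to\infty$, and if so, to which number in $[2,e]$?
\end{qst}

\end{document}
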